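\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{A zero-column proof of Odake's recurrence\\
for the multi-indexed orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Odake proved that the $M$-indexed Laguerre, Jacobi, Wilson and Askey--Wilson
polynomials satisfy a $(2M+3)$-term recurrence whose coefficients depend on the
index set only through $M$. His proof consists of two separate inductions along
a chain of Darboux transformations. We give one short, direct proof for all four
families. Odake's coefficients are the coefficients of $QP_n$ in the classical
basis $(P_m)$, for an explicit polynomial $Q$ of degree $M+1$. The recurrence
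then says that a determinant with a zero column vanishes.
\end{abstract}

\section{The theorem}

\paragraph{The classical polynomials.}
Let $P_n(t)$, of degree $n$, be the Laguerre, Jacobi, Wilson or Askey--Wilson
polynomials, and put $P_n=0$ for $n<0$. They satisfy
\begin{equation}\label{three}
 tP_n(t)=A_nP_{n+1}(t)+B_nP_n(t)+C_nP_{n-1}(t)\qquad(n\in\Z),
\end{equation}
with $A_nC_{n+1}\ne0$ for $n\ge0$. As in \cite{O1}, we set $A_{-1}=0$, and the
coefficients that multiply a zero polynomial are arbitrary.
To treat the four families together, put
\[
\begin{array}{lll}
 \text{Laguerre, Jacobi:}&\eta(x)=x,&\gamma=0,\\
 \text{Wilson:}&\eta(x)=x^2,&\gamma=1,\\
 \text{Askey--Wilson:}&\eta(x)=\cos x,&\gamma=\log q\quad(0<q<1).
\end{array}
\]
In the first line $x$ is simply the variable of the polynomials, not the
physical coordinate of \cite{O1}.

\paragraph{The multi-indexed polynomials.}
Let $\D$ be an index set with $M\ge0$ elements. The multi-indexed polynomials
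$P_{\D,n}$ of \cite{OS1,OS2} are defined by determinants of size $M+1$, with
rows $j=0,\dots,M$. For the Laguerre and Jacobi types the determinant is a
Wronskian:
\begin{equation}\label{wr}
 P_{\D,n}(x)=\rho(x)\,
 \det\Bigl(f_1^{(j)}(x),\ \dots,\ f_M^{(j)}(x),\ P_n^{(j)}(x)\Bigr)_{j=0}^{M}.
\end{equation}
For the Wilson and Askey--Wilson types, with $x_j=x+i(\frac M2-j)\gamma$,
\begin{equation}\label{cas}
 P_{\D,n}(\eta(x))=\rho(x)\,
 \det\Bigl(f_{j1}(x),\ \dots,\ f_{jM}(x),\
 w_j(x)P_n(\eta(x_j))\Bigr)_{j=0}^{M}.
\end{equation}
The functions $\rho$, $f_l$, $f_{jl}$, $w_j$ are written out in
\cite[Appendix A]{O1}. The only thing we use about them is that
\emph{they do not depend on $n$}. Note that $P_{\D,n}=0$ for $n<0$.

\paragraph{The coefficients.}
For $n,k\in\Z$, let $\check R^{[-1]}_{n,k}(x)=\delta_{k0}$ and, for $s\ge0$,
\begin{equation}\label{rec}
\begin{split}
 \check R^{[s]}_{n,k}(x)
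 ={}&A_n\check R^{[s-1]}_{n+1,k-1}(x+\tfrac{i\gamma}2)
 +\bigl(B_n-\eta(x-\tfrac{is\gamma}2)\bigr)
   \check R^{[s-1]}_{n,k}(x+\tfrac{i\gamma}2)\\
 &+C_n\check R^{[s-1]}_{n-1,k+1}(x+\tfrac{i\gamma}2).
\end{split}
\end{equation}
This is Odake's definition in \cite[\S3.3]{O1}, and for $\gamma=0$ it is his
definition in \cite[\S3.2]{O1}. It does not involve $\D$, and it gives
$\check R^{[s]}_{n,k}=0$ for $|k|>s+1$.

\begin{theorem}[Odake \cite{O1}]
For each of the four families and every index set $\D$ with $M$ elements, the
following hold.
\begin{itemize}
\item[(a)] For all $n\in\Z$,
\begin{equation}\label{main}
 \sum_{k=-M-1}^{M+1}\check R^{[M]}_{n,k}(x)\,P_{\D,n+k}(\eta(x))=0 .
\end{equation}
\item[(b)] For $|k|\le M+1$, the coefficient $\check R^{[M]}_{n,k}(x)$ is a
polynomial in $\eta(x)$ of degree at most $M+1-|k|$. The degree is exactly
$M+1-|k|$ if $n\ge0$ and $n+k\ge0$.
\item[(c)] The relations \eqref{main} and the initial data
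$P_{\D,0},\dots,P_{\D,M}$ determine all the $P_{\D,n}$.
\end{itemize}
\end{theorem}

The index condition in (b) is left implicit in \cite{O1}. Some condition is
needed, since $\check R^{[0]}_{-1,1}=A_{-1}=0$. Ours excludes only terms of
\eqref{main} that vanish identically (see the end of Section~\ref{sec:proof}).

\section{Previous proofs, and what is new}

The simplest previous proof known to me is the original one \cite{O1}. It pushes
\eqref{three} through the $M$ Darboux transformations one at a time, by two
separate arguments.
\begin{itemize}
\item For Laguerre and Jacobi, it uses a formula for the derivative of the
coefficients, obtained by induction. It then proves the recurrence together
with a second, inhomogeneous recurrence by a simultaneous induction.
\item For Wilson and Askey--Wilson, it splits the coefficients into symmetric
and antisymmetric parts under half-shifts, obtains a difference identity by
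induction, and derives a second recursion in $s$. The main induction step is
then a long calculation with an auxiliary sum $G^{[s+1]}_n$.
\end{itemize}
The same method was applied to exceptional Hermite polynomials by
G\'omez-Ullate, Grandati and Milson \cite{GGM}, who found explicit coefficients
in that case. Odake carried out a similar induction for the ($q$-)Racah types
\cite[\S3]{O5}, and appealed to the derivation of \cite{O1} for the
Meixner--Pollaczek and continuous Hahn types \cite[\S3.1]{O6}. The recurrences
with \emph{constant} coefficients \cite{STZ,Du,MT,O3,GKKM} are different
statements: their length grows with the number of missing degrees.

What is new here is the identification \eqref{key} below of Odake's
coefficients, and the resulting proof. It treats all four families at once. It
uses no Darboux transformation, no intermediate system, no differential or
difference equation, and none of the auxiliary identities just listed. Its only
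inputs are the three-term recurrence and the definitions above.

The tools are classical. Operators in $n$ commute with operators in $x$; this is
the standard starting point for bispectral Darboux transformations, see
\cite{Re,GKKM}. Expanding $QP_n$ in the basis $(P_m)$ and evaluating at the
zeros of $Q$ is in the spirit of Christoffel's formula
\cite[Theorem 2.5]{Sz}. Pairing opposite shifts to obtain polynomials in
$\eta$, as we do for (b), is taken from \cite{O1}. In the ($q$-)Racah case
Odake also noticed that his coefficients are symmetric in the shifted values of
$\eta$ \cite[\S3]{O5}; the product formula below explains this.

\section{The proof}\label{sec:proof}

\paragraph{The coefficients as a matrix product.}
Let $J$ be the tridiagonal $\Z\times\Z$ matrix with $J_{n,n+1}=A_n$,
$J_{n,n}=B_n$, $J_{n,n-1}=C_n$. Let $\mathsf R_s(x)$ be the matrix whose
$(n,n+k)$ entry is $\check R^{[s]}_{n,k}(x)$. These matrices are banded, so all
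products involve only finite sums. Definition \eqref{rec} reads
\[
 \mathsf R_{-1}=I,\qquad
 \mathsf R_s(x)=\bigl(J-\eta(x-\tfrac{is\gamma}2)I\bigr)\,
 \mathsf R_{s-1}(x+\tfrac{i\gamma}2).
\]
Unfold this starting from $s=M$. The successive arguments of $\eta$ begin at
$x-iM\gamma/2$ and increase by $i\gamma$, so they are the points
$x_j=x+i(\frac M2-j)\gamma$ for $j=M,\dots,0$. Hence
\begin{equation}\label{prod}
 \mathsf R_M(x)=Q_x(J),\qquad\text{where}\quad
 Q_x(t)=\prod_{j=0}^{M}\bigl(t-\eta(x_j)\bigr).
\end{equation}
By \eqref{three}, the column vector $p(t)=(P_n(t))_{n\in\Z}$ satisfies
$Jp(t)=t\,p(t)$. Therefore $Q_x(J)p(t)=Q_x(t)p(t)$, that is,
\begin{equation}\label{key}
 \boxed{\ \sum_{k=-M-1}^{M+1}\check R^{[M]}_{n,k}(x)\,P_{n+k}(t)
 =Q_x(t)\,P_n(t)\ }
\end{equation}
for all $n\in\Z$. Here $x$ and $t$ are independent variables.

\paragraph{Proof of (a).}
Fix a point $x$ at which the functions in \eqref{wr} or \eqref{cas} are defined.
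The $\check R^{[M]}_{n,k}(x)$ are then just numbers. A determinant is linear in
its last column, and our last column is linear in the polynomial $P_n$. So by
\eqref{key}, the left side of \eqref{main} is the expression \eqref{wr} or
\eqref{cas} with $P_n$ replaced by the following polynomial in $t$:
\[
 F(t)=Q_x(t)P_n(t).
\]
In \eqref{wr} the last column becomes $\bigl(F^{(j)}(x)\bigr)_{j=0}^M$. It is
zero because $F(t)=(t-x)^{M+1}P_n(t)$.
In \eqref{cas} the last column becomes
$\bigl(w_j(x)F(\eta(x_j))\bigr)_{j=0}^M$. It is zero because each $\eta(x_j)$
is a root of $Q_x$.

So \eqref{main} holds on an interval of values of $x$. Its left side is an
entire function of $x$, so it holds everywhere. \qed

\paragraph{Proof of (b).}
Write $\eta=\eta(x)$. For Laguerre and Jacobi, $Q_x(t)=(t-\eta)^{M+1}$. In the
other two cases, multiply the factors $j$ and $M-j$ of $Q_x$. With
$a=\frac M2-j$, their product is
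\[
 \begin{cases}
 (t-\eta)^2+2a^2(t+\eta)+a^4&\text{(Wilson)},\\[2pt]
 (t-q^a\eta)(t-q^{-a}\eta)+\frac14(q^a-q^{-a})^2&\text{(Askey--Wilson)}.
 \end{cases}
\]
If $M$ is even there is also one unpaired factor $t-\eta$. Put $q=1$ outside the
Askey--Wilson case. Then in all cases $Q_x(t)$ is a polynomial in $(t,\eta)$ of
total degree $M+1$, with top homogeneous part
$\prod_{j=0}^M(t-q^{M/2-j}\eta)$. Since $q>0$, every monomial
$t^r\eta^{M+1-r}$ occurs in this product with a nonzero coefficient. Thus
$Q_x(t)=\sum_{r=0}^{M+1}c_r(\eta)\,t^r$ with $\deg c_r=M+1-r$.

Since $J$ is tridiagonal, $(J^r)_{n,n+k}=0$ for $r<|k|$. So \eqref{prod} gives
\[
 \check R^{[M]}_{n,k}(x)=\sum_{r=|k|}^{M+1}c_r(\eta)\,(J^r)_{n,n+k},
\]
a polynomial in $\eta$ of degree at most $M+1-|k|$. Only the term $r=|k|$ can
reach this degree. The entry $(J^{|k|})_{n,n+k}$ equals
$A_nA_{n+1}\cdots A_{n+k-1}$ if $k>0$, equals $1$ if $k=0$, and equals
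$C_nC_{n-1}\cdots C_{n+k+1}$ if $k<0$. It is nonzero when $n\ge0$ and
$n+k\ge0$. \qed

\paragraph{Proof of (c).}
For $n\ge0$, the coefficient of $P_{\D,n+M+1}$ in \eqref{main} is the nonzero
constant $A_n\cdots A_{n+M}$. So $P_{\D,n+M+1}$ is determined by the members of
lower index. \qed

\medskip
Finally, $A_{-1}=0$ makes $J$ block triangular: $J_{n,m}=0$ for $n<0\le m$. The
same is then true of $Q_x(J)$. Hence every term of \eqref{main} with $n<0$ or
$n+k<0$ vanishes, as was claimed after the theorem.

\section{Consequences of the proof}

Nothing in this section is needed for the theorem.

\paragraph{A formula for the coefficients.}
Let $\mu$ be the orthogonality measure of the $P_n$, with
$\int P_nP_m\,d\mu=h_n\delta_{nm}$. Then \eqref{key} gives, for $n,n+k\ge0$,
\[
 \check R^{[M]}_{n,k}(x)=\frac1{h_{n+k}}\int P_n(t)\,P_{n+k}(t)
 \prod_{j=0}^M\bigl(t-\eta(x_j)\bigr)\,d\mu(t).
\]

\paragraph{Exactly which sequences satisfy the recurrence.}
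The proof of (a) can be reversed.

\begin{proposition}
Fix $x\in\C$. Let $(u_n)_{n\in\Z}$ be numbers with $u_n=0$ for $n<0$, and let
$\Lambda$ be the linear functional on $\C[t]$ with $\Lambda(P_n)=u_n$. Then
$\sum_k\check R^{[M]}_{n,k}(x)u_{n+k}=0$ for all $n$ if and only if $\Lambda$
vanishes on every multiple of $Q_x$.
\end{proposition}

\begin{proof}
By \eqref{key} the sum equals $\Lambda(Q_xP_n)$, and the polynomials $Q_xP_n$
span the multiples of $Q_x$.
\end{proof}

In particular, the determinant formulas are only a convenience. Suppose one
defines the deformed eigenfunctions as in \cite[\S2]{O1}, by applying $M$
intertwining operators to $\phi_0P_n(\eta)$, where $\phi_0$ is the ground state.
Each operator is independent of $n$. It is either a first-order differential
operator or of the form
$g\mapsto\alpha(x)g(x-\frac{i\gamma}2)+\beta(x)g(x+\frac{i\gamma}2)$. The result
is therefore a linear combination of the $P_n^{(j)}(\eta)$, or of the
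$P_n(\eta(x_j))$, for $0\le j\le M$, with coefficients independent of $n$. The
corresponding functional vanishes on the multiples of $Q_x$. So the eigenfunction
form of the recurrence in \cite{O1} also follows, for arbitrary seed solutions.

\paragraph{Other families.}
The proof of (a) used no special property of the $P_n$ beyond \eqref{three}. It
applies unchanged to the exceptional Hermite polynomials, which have the form
\eqref{wr}. It also applies to the Meixner--Pollaczek and continuous Hahn types
of \cite{O6}, which have the form \eqref{cas} with $\eta(x)=x$ and $\gamma=1$.

\begin{thebibliography}{99}

\bibitem{Du} A.\,J. Dur\'an, \emph{Higher order recurrence relation for
exceptional Charlier, Meixner, Hermite and Laguerre orthogonal polynomials},
arXiv:1409.4697.

\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Rational
extensions of the quantum harmonic oscillator and exceptional Hermite
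polynomials}, arXiv:1306.5143.

\bibitem{GKKM} D. G\'omez-Ullate, A. Kasman, A.\,B.\,J. Kuijlaars and R. Milson,
\emph{Recurrence relations for exceptional Hermite polynomials},
arXiv:1506.03651.

\bibitem{MT} H. Miki and S. Tsujimoto, \emph{A new recurrence formula for
generic exceptional orthogonal polynomials}, arXiv:1410.0183.

\bibitem{O1} S. Odake, \emph{Recurrence relations of the multi-indexed
orthogonal polynomials}, J. Math. Phys. \textbf{54} (2013) 083506,
arXiv:1303.5820.

\bibitem{O3} S. Odake, \emph{Recurrence relations of the multi-indexed
orthogonal polynomials: II, III}, arXiv:1410.8236, arXiv:1509.08213.

\bibitem{O5} S. Odake, \emph{Recurrence relations of the multi-indexed
orthogonal polynomials V: Racah and $q$-Racah types}, arXiv:1804.10352.

\bibitem{O6} S. Odake, \emph{Recurrence relations of the multi-indexed
orthogonal polynomials VI: Meixner--Pollaczek and continuous Hahn types},
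arXiv:1912.12381.

\bibitem{OS1} S. Odake and R. Sasaki, \emph{Exactly solvable quantum mechanics
and infinite families of multi-indexed orthogonal polynomials}, Phys. Lett. B
\textbf{702} (2011) 164--170, arXiv:1105.0508.

\bibitem{OS2} S. Odake and R. Sasaki, \emph{Multi-indexed Wilson and
Askey--Wilson polynomials}, J. Phys. A \textbf{46} (2013) 045204,
arXiv:1207.5584.

\bibitem{Re} M. Reach, \emph{Generating difference equations with the Darboux
transformation}, Commun. Math. Phys. \textbf{119} (1988) 385--402.

\bibitem{STZ} R. Sasaki, S. Tsujimoto and A. Zhedanov, \emph{Exceptional
Laguerre and Jacobi polynomials and the corresponding potentials through
Darboux--Crum transformations}, J. Phys. A \textbf{43} (2010) 315204,
arXiv:1004.4711.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., Providence, RI, 1975.

\end{thebibliography}
\end{document}
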